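\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dTV}{\mathrm d_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Growing trees have static degrees]{Growing trees have static degrees: contiguity for recursive and preferential attachment trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the law of the entire degree sequence of a random recursive tree, up to a vanishing error in total variation. It is the law of the degree sequence of a uniform plane tree, multiplied by an explicit Gaussian density in Meixner polynomials of the degrees. In particular the two degree sequences are mutually contiguous: a property holds with high probability for one if and only if it does for the other.

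We prove a theorem of the same form for preferential attachment trees with weights $(k+1)^\alpha$, $0\le\alpha<1/2$, whose degrees are contiguous to those of a conditioned Galton--Watson tree. As an application, the counts of all degrees above any diverging threshold are jointly close in total variation to independent Poisson variables. This fails for $1/2<\alpha<1$. We also answer a question of Eslava on negative dependence.
\end{abstract}

\maketitle

\section{Introduction}

The contrast between growing and static random trees goes back to Na and Rapoport \cite{NR}. In the standard static model, the conditioned Galton--Watson tree, the degrees are independent variables conditioned on their sum. Any question about them therefore reduces to classical probability \cite{JSurvey}. No such description has been available for growing trees, where degrees depend on the ages of the vertices and on one another.

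The degrees of the random recursive tree have instead been studied one statistic at a time. Janson \cite{J05} proved a joint central limit theorem for the numbers of vertices of fixed degrees. The maximum degree was treated in \cite{DL,GS} and the near-maximum degrees in \cite{AE}. Eslava \cite{E} introduced the Robin-Hood pruning and used it to obtain a Poisson approximation for the number of vertices of degree at least $c\ln n$, $1<c<2$. She explains the behaviour of the maximum by noting that, once the labels are randomized, the degrees resemble weakly correlated geometric variables, and she asks about the nature of their dependence.

Here we describe this dependence for all $n$ degrees at once. The description has three features:
\begin{enumerate}
\item the likelihood ratio between the growing and the static degree sequence converges to a positive and finite limit;
\item for recursive trees this limit is explicit;
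\item the convergence extends to sublinear preferential attachment, for all exponents below $1/2$.
\end{enumerate}
The trees themselves are very different, with heights of order $\ln n$ and $\sqrt n$. Even so, no test based on the degrees can tell them apart with vanishing error.

\subsection{Notation}

The degree of a vertex is its number of children. Given $f:\N_0\to(0,\infty)$, grow a tree from one vertex by attaching each new vertex to an existing vertex of degree $k$ with probability proportional to $f(k)$. The case $f\equiv1$ is the recursive tree. Let $T_n$ be the tree on $n$ vertices, with its labels permuted uniformly at random, and let $\Delta_n$ be its maximum degree.

Suppose that $f$ is non-decreasing and $f(k)=o(k)$. There is then a unique $\lambda>0$ for which the probability distribution
\[
p_k=\frac{\lambda}{\lambda+f(k)}\prod_{j<k}\frac{f(j)}{\lambda+f(j)},\qquad k\ge0,
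\]
has mean one. This is the limiting degree distribution \cite{RTV}, and $\lambda=\sum_kp_kf(k)$.

Let $P_n$ be the law of the degree vector $d=(d_1,\dots,d_n)$ of $T_n$. Let $Q_n$ be the law of $n$ independent samples from $p$, conditioned to sum to $n-1$. Equivalently, $Q_n$ is the law of the degrees, in random order, of a Galton--Watson tree with offspring law $p$ conditioned to have $n$ vertices. Both laws are exchangeable, so we also regard them as laws of the \emph{profile} $N=(N_k)_{k\ge0}$, where $N_k=\#\{v:d_v=k\}$.

For a signed measure $\theta$ and a function $h$ on $\N_0$ we write $\theta(h)=\sum_k\theta_kh_k$. The inner product of $L^2(p)$ is $\ip{\cdot}{\cdot}$. We put $\iota_k=k-1$, and we let $\cH$ be the orthogonal complement of $\{1,\iota\}$ in $L^2(p)$. Positive constants $c,C$ depend only on $f$ and may change from line to line.

\subsection{The degree sequence}

For recursive trees $p_k=2^{-k-1}$, and $Q_n$ is uniform on the $\binom{2n-2}{n-1}$ possible degree vectors. The orthonormal polynomials of $p$ are the Meixner polynomials $h_j$, $j\ge0$, given by
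\begin{equation}\label{meixner}
\sum_{k\ge0}p_kh_j(k)z^k=\frac{2^{j/2}(1-z)^j}{(2-z)^{j+1}}.
\end{equation}

\begin{thm}\label{thm:rrt}
Let $f\equiv1$ and $Y_j(d)=n^{-1/2}\sum_vh_j(d_v)$. Summing over all $d\in\N_0^n$ with sum $n-1$, we have
\[
\sum_d\left|P_n(d)-\binom{2n-2}{n-1}^{-1}\prod_{j\ge1}\frac1{\sqrt{1-2^{-j}}}\exp\left\{-\frac{Y_{j+1}(d)^2}{2(2^j-1)}\right\}\right|\longrightarrow0 .
\]
Moreover, $\dTV(P_n,Q_n)$ converges to the total variation distance between $\bigotimes_{j\ge1}N(0,1-2^{-j})$ and $\bigotimes_{j\ge1}N(0,1)$, which lies in $(0,1/4)$.
\end{thm}

Our general result holds under the following hypothesis:
\begin{equation}\tag{H}\label{H}
f\text{ is non-decreasing},\quad f(k)=O(k^\alpha)\text{ with }0\le\alpha<\tfrac12,\quad \sup_k\big(f(k+1)-f(k)\big)<\tfrac\lambda2 .
\end{equation}
Since $\lambda\ge f(0)$ and $\sqrt2-1<1/2$, it covers $f(k)=(k+1)^\alpha$ for every $\alpha\in[0,1/2)$.

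\begin{thm}\label{thm:main}
Assume \eqref{H}. There are an orthonormal basis $(h_i)$ of $\cH$ and numbers $\gamma_i>-1$ with $0<\sum_i|\gamma_i|<\infty$ such that the following holds. Put $Y_i=n^{-1/2}\sum_vh_i(d_v)$ and
\[
\Lambda_n=\prod_i\frac1{\sqrt{1+\gamma_i}}\exp\left\{\frac{\gamma_iY_i^2}{2(1+\gamma_i)}\right\}.
\]
Then $dP_n/dQ_n-\Lambda_n\to0$ in probability, under both $P_n$ and $Q_n$. Under $Q_n$, the variable $\Lambda_n$ converges in law to the product $\Lambda$ obtained by replacing the $Y_i$ with independent standard normal variables.

Consequently $P_n$ and $Q_n$ are mutually contiguous: for any events $E_n$,
\[
P_n(E_n)\to0\quad\text{if and only if}\quad Q_n(E_n)\to0 .
\]
In addition, $\dTV(P_n,Q_n)\to\frac12\E|\Lambda-1|\in(0,1)$.
\end{thm}

The $h_i$ and $\gamma_i$ are the eigenfunctions and eigenvalues of the operator $K$ defined in \eqref{K}.

To our knowledge, no result of this kind was known for a growing tree. The closest analogue is the comparison, by McKay and Wormald \cite{MW}, of the degrees of a random graph with conditioned binomial variables. The form of the limit recalls the contiguity theory of random regular graphs \cite{J95}. Han and Niles-Weed \cite{HN} compare randomly permuted independent variables with identically distributed ones; in our setting the degrees are dependent even before they are permuted. Total variation approximations for Markov population processes with finitely many types were developed in \cite{BLX}.

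\subsection{High-degree vertices}

The density $\Lambda_n$ is essentially a function of the low degrees, so the high degrees do not feel it.

\begin{thm}\label{thm:high}
\begin{enumerate}[(i)]
\item Assume \eqref{H}. For every sequence $m=m(n)\to\infty$, the total variation distance between the law of $(N_k)_{k\ge m}$ under $P_n$ and $\bigotimes_{k\ge m}\mathrm{Poi}(np_k)$ tends to zero. In particular,
\begin{equation}\label{max}
\sup_m\Big|\p(\Delta_n<m)-\exp\Big\{-n\sum_{k\ge m}p_k\Big\}\Big|\to0 .
\end{equation}
\item If $f$ is non-decreasing, $f(k)=o(k)$ and $\sum_kf(k)^{-2}<\infty$, then \eqref{max} fails.
\end{enumerate}
\end{thm}

For recursive trees, part (i) treats the whole upper profile and every diverging threshold. The approximation in \cite{E} concerns one count and thresholds of order $\ln n$, although it comes with a rate and ours does not. Poisson limits near the maximum are also known for variants of the recursive tree \cite{ELO,EL}. For sublinear attachment, Banerjee and Bhamidi \cite{BB} obtained two terms in the growth of $\Delta_n$. The summability condition in (ii) is the one associated with persistent hubs \cite{DM,BB,I}.

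Finally, we settle the third question in \cite[Section 6]{E}. The short proof is independent of the rest of the paper.

\begin{prop}\label{prop:NA}
For $f\equiv1$, the degree vector of $T_n$ is negatively associated. Hence for every $m$ the indicators $\one_{d_v\ge m}$ are negatively related and negative orthant dependent.
\end{prop}

\subsection*{Outline}
Section~\ref{sec:K} constructs the operator $K$. In Section~\ref{sec:LR} we state three facts about the Markov chain of profiles and deduce Theorems~\ref{thm:rrt} and~\ref{thm:main}. The main one is that $\Lambda_nQ_n$ solves the forward equation of the chain up to summable errors. Testing a dynamics against an almost invariant product measure is the idea behind the relative entropy method \cite{Y,JM}. Here we correct the product measure by a Gaussian factor and obtain a pointwise estimate. Section~\ref{sec:high} treats high degrees, and Section~\ref{sec:chain} proves the three facts. Open problems are in Section~\ref{sec:end}, and Proposition~\ref{prop:NA} is proved in Appendix~A.

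\section{The covariance operator}\label{sec:K}

Multiplying $f$ by a constant does not change the model, so from now on $\lambda=1$. We write $f_k=f(k)$. Hypothesis \eqref{H} is in force except in the proof of Theorem~\ref{thm:high}(ii). Thus $0\le f_{k+1}-f_k\le\kappa$ for some $\kappa<1/2$.

\subsection{Weights and identities}

The numbers
\[
\pi_k=f_kp_k=\sum_{l>k}p_l=(1+f_{k+1})p_{k+1}
\]
form a probability distribution, and $(1+f_0)p_0=1$. It follows that
\begin{equation}\label{shift}
\sum_k\pi_kh_{k+1}=p(h)+\pi(h)-h_0 .
\end{equation}
We have $cp_k\le p_{k+1}\le p_k$ and $p_k\le Ce^{-ck^{1-\alpha}}$. Define
\[
\chi_k=\prod_{j<k}\Big(1+\frac1{2f_j}\Big),\qquad a_k=\frac1{p_k\chi_k},\qquad \delta_k=a_k\sqrt{p_k}.
\]
Both $\chi_k$ and $a_k$ increase faster than any power of $k$, and $a_{k+1}\le Ca_k$. The assumption $\alpha<1/2$ gives the basic estimate
\begin{equation}\label{delta}
\delta_k^2=(1+f_k)\prod_{j<k}\Big(1-\frac1{(2f_j+1)^2}\Big)\le Ce^{-ck^{1-2\alpha}} .
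\end{equation}
Call a function $h$ \emph{tame} if $h_k=O(a_k)$. By \eqref{delta}, the quadratic expressions below converge absolutely for tame functions.

When a vertex of degree $k$ receives a child, the profile changes by $\xi_k=e_0+e_{k+1}-e_k$, where the $e_k$ are the unit vectors. We call this a \emph{move at level $k$}. Put $\eta_k=\xi_k-p$ and
\begin{gather*}
\nabla h(k)=\eta_k(h)=h_0+h_{k+1}-h_k-p(h),\qquad \cE(h)=\pi\big((\nabla h)^2\big),\\
\mu(h)=h_0-p(h),\qquad \nu(h)=\pi(h)-h_0 .
\end{gather*}
By \eqref{shift}, $\pi(\nabla h)=0$. Also, $\nabla h=0$ exactly when $h$ is affine.

Suppose $h$ is tame and $p(h)=0$. Then $h_k+\nabla h(k)=h_0+h_{k+1}$. Squaring this and applying \eqref{shift} to $h$ and to $h^2$ gives
\begin{equation}\label{energy}
2\pi(h\nabla h)+\cE(h)-\ip hh=2\mu(h)\nu(h).
\end{equation}
The right side has rank at most two. This is the reason why the profile stays close to a multinomial vector.

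\subsection{Continuous time}

Let each vertex of degree $k$ give birth at rate $f_k$. Let $Z_t$ be the profile at time $t$, let $|Z_t|$ be the number of vertices, and put $X_t=Z_t-|Z_t|p$. The jump chain of $Z_t$ is the chain of profiles of the tree. We write $\E_\theta$ for the process started from one vertex whose degree has law $\theta$.

Since $f$ grows at most linearly, all moments are finite and Kolmogorov's equations hold for test functions of polynomial growth. From $\sum_k\pi_k\xi_k=p$ we get $\E_pZ_t=e^tp$. We use one result on branching processes \cite{N,RTV}: if $f$ is non-decreasing and $f(k)=o(k)$, then for the process started from a vertex of degree zero,
\begin{equation}\label{nerman}
e^{-t}|Z_t|\text{ converges almost surely to a limit in }(0,\infty).
\end{equation}

Define signed measures
\[
\mu_t=e^{-t/2}\,\E_{e_0}X_t,\qquad \nu_t=e^{-t/2}\big(\E_\pi X_t-\E_{e_0}X_t\big),
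\]
so that $\mu_0=\mu$ and $\nu_0=\nu$.

\begin{lem}\label{lem:mean}
For all $k$, we have $\int_0^\infty\big(\mu_t(k)^2+\nu_t(k)^2\big)dt\le C\chi_k^{-2}$.
\end{lem}

\begin{proof}
Let $\theta\in\{e_0,\pi\}$. The degree of the initial vertex is a pure birth chain, and the Laplace transform of its probability of being at $k$ is
\[
G^\theta_k(z)=\frac1{z+f_k}\sum_{j\le k}\theta_j\prod_{i=j}^{k-1}\frac{f_i}{z+f_i}.
\]
For $\Re z\ge1/2$ we have $|G_k^\theta(z)|\le\theta(\chi)/(|z|\chi_k)$, and $\theta(\chi)<\infty$. Write $G=G^{e_0}$, $m^\theta(z)=\sum_kf_kG^\theta_k(z)$ and $m=m^{e_0}$. Then $G(1)=p$, $m(1)=1$ and $m^\theta(z)=O(1/|z|)$.

We claim that the only zero of $1-m$ in $\Re z\ge1/2$ is a simple zero at $z=1$. The function $m$ is the Laplace transform of $b(t)=\E f(D_t)$, where $D_t$ is the birth chain started at zero. We have $b'\le\kappa b$, so $e^{-xt}b(t)$ is strictly decreasing when $x\ge1/2$. The sine transform of a positive, strictly decreasing, integrable function has no positive zero. Hence $m(z)$ is not real when $z$ is not real. On the real axis $m'<0$, and the claim follows.

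By the renewal equation, the expected total birth rate has transform $m^\theta/(1-m)$ for large $\Re z$. The transform of $\E_\theta X_t(k)$ is therefore
\[
F_k(z)=G_k^\theta(z)-\frac{p_k}z+\frac{m^\theta(z)}{1-m(z)}\Big(G_k(z)-\frac{p_k}z\Big).
\]
The singularity at $z=1$ is removable. Since $p_k\le1/\chi_k$, we have $|F_k(z)|\le C/(|z|\chi_k)$ on the part of $\Re z\ge1/2$ where $|z-1|\ge1/4$. The maximum principle extends this bound to the remaining disc. The lemma now follows from the Paley--Wiener theorem for the half-plane $\Re z>1/2$.
\end{proof}

\begin{lem}\label{lem:var}
If $h$ has polynomial growth and $p(h)=0$, then
\[
e^{-t}\,\E_p\big[X_t(h)^2\big]=\ip hh+2\int_0^t\mu_s(h)\nu_s(h)\,ds .
\]
In particular, $\E_p[X_t(k)^2]\le Ce^tp_k$.
\end{lem}

\begin{proof}
Let $h^s_k=\E_{e_k}X_s(h)$. Then $p(h^s)=0$ and $\partial_sh^s=f\nabla h^s$. The martingale $r\mapsto Z_r(h^{t-r})$ ends at $X_t(h)$, and it jumps by $\nabla h^{t-r}(k)$ at rate $f_kZ_r(k)$. Thus
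\[
e^{-t}\E_p\big[X_t(h)^2\big]=e^{-t}\ip{h^t}{h^t}+\int_0^te^{-s}\cE(h^s)\,ds .
\]
By \eqref{energy}, the derivative of $e^{-s}\ip{h^s}{h^s}$ is $-e^{-s}\cE(h^s)+2\mu_s(h)\nu_s(h)$. This proves the identity. For the bound, take $h=\one_k-p_k$ and use Lemma~\ref{lem:mean} together with $\chi_k^{-2}=p_k\delta_k^2$.
\end{proof}

\subsection{The operator}

Define a symmetric operator $K$ on $L^2(p)$ by
\begin{equation}\label{K}
\ip{Kg}h=\int_0^\infty\big(\mu_t(g)\nu_t(h)+\nu_t(g)\mu_t(h)\big)\,dt .
\end{equation}
By Lemma~\ref{lem:mean} and \eqref{delta}, $K$ is of trace class. Its kernel with respect to $p$ satisfies $|K(k,l)|\le Ca_ka_l$, so $Kh$ is tame for every $h\in L^2(p)$.

Clearly $K1=0$, and Lemma~\ref{lem:var} shows that $I+K\ge0$. Since $X_t(\iota)$ is constant in time, the same lemma gives $\ip{(I+K)\iota}\iota=0$, and hence $K\iota=-\iota$. Thus $K$ preserves $\cH$. Let $(h_i)$ be an orthonormal eigenbasis of $\cH$, with eigenvalues $\gamma_i$.

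\begin{prop}\label{prop:K}
Every $\gamma_i$ exceeds $-1$. Let $A=(I+K)^{-1}-I$ on $\cH$ and $A=0$ on $\cH^\perp$. For signed measures $\theta,\theta'$ write $A(\theta,\theta')=\sum_{k,l}A(k,l)\theta_k\theta'_l$. Then:
\begin{enumerate}[(i)]
\item $|A(k,l)|\le Ca_ka_l$;
\item if $x\in\cH$ is tame and $h=x+Ax$, then $2\pi(x\nabla h)+\cE(h)-\ip xh=0$;
\item $\sum_k\pi_kA(\eta_k,\eta_k)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
For bounded $h$, the forward equation gives $\partial_t\mu_t(h)=\mu_t(f\nabla h-h/2)$, and likewise for $\nu_t$. Integrating the derivative of $\mu_t(h)\nu_t(h)$ over $[0,\infty)$ yields
\begin{equation}\label{lyap}
2\pi(Kh\cdot\nabla h)-\ip{Kh}h=-2\mu(h)\nu(h).
\end{equation}
Both sides are continuous on $L^2(p)$, so this holds for all $h\in L^2(p)$. Adding \eqref{energy}, we find that for tame $h\in\cH$ and $x=(I+K)h$,
\begin{equation}\label{ricc}
2\pi(x\nabla h)+\cE(h)-\ip xh=0 .
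\end{equation}
If $h\in\cH$ and $(I+K)h=0$, then $h$ is tame and \eqref{ricc} gives $\cE(h)=0$. So $h$ is affine, and therefore zero. This proves $\gamma_i>-1$.

On $\cH$ we have $A=-K+K(I+K)^{-1}K$. The restriction of $K$ to $\cH$ has kernel $K(k,l)+\iota_k\iota_l/\ip\iota\iota$, and $a\in L^2(p)$. This gives (i), and then (ii) is \eqref{ricc}.

The eigenvalues of $A$ are $A_i=-\gamma_i/(1+\gamma_i)$. If $\gamma_i\ne0$, then $h_i$ is tame. Eliminating $\pi(h_i\nabla h_i)$ between \eqref{lyap} and \eqref{ricc} gives
\[
A_i\,\cE(h_i)=-2\mu(h_i)\nu(h_i).
\]
If $\gamma_i=0$, then \eqref{lyap} gives $\mu(h_i)\nu(h_i)=0$. So the sum in (iii) equals $-2\sum_i\mu(h_i)\nu(h_i)$, and this series converges absolutely.

The functionals $\mu$ and $\nu$ are represented by $\one_0/p_0-1$ and $f-\one_0/p_0$. These functions have mean zero, and their inner product is $f_0-1/p_0=-1$. Moreover $\mu(\iota)=-1$ and $\nu(\iota)=\sum_kk\pi_k=\ip\iota\iota/2$. Parseval's identity now gives $\sum_i\mu(h_i)\nu(h_i)=-1+\frac12$, which proves (iii).
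\end{proof}

By (iii), the $\gamma_i$ are not all zero.

\subsection{Recursive trees}\label{sec:rrt}

If $f\equiv1$, then $\pi=p$ and so $\nu_t=-\mu_t$. The generating function of $\E_{e_0}Z_t$ is
\[
e^{t(z-1)}+\int_0^te^se^{(t-s)(z-1)}\,ds .
\]
Hence that of $\mu_t$ is $e^{t(z-3/2)}\phi(z)$, where $\phi(z)=(1-z)/(2-z)$. Using $1-\phi(z)\phi(w)=(3-z-w)/((2-z)(2-w))$, we obtain
\[
\sum_{k,l}p_kp_lK(k,l)z^kw^l=-\frac{2\phi(z)\phi(w)}{3-z-w}=-2\sum_{j\ge1}\frac{\phi(z)^j}{2-z}\,\frac{\phi(w)^j}{2-w}.
\]
Comparing with \eqref{meixner}, we see that the Meixner polynomial $h_j$ is an eigenfunction of $K$ with eigenvalue $-2^{1-j}$, for each $j\ge1$. Those with $j\ge2$ form a basis of $\cH$.

\section{The likelihood ratio}\label{sec:LR}

Let $\cN_n$ be the finite set of profiles with $\sum_kN_k=n$ and $\sum_kkN_k=n-1$. Each of them has positive probability under $P_n$. Let $\mathbf P$ be the transition kernel of the chain of profiles, which makes a move at level $k$ with probability $f_kN_k/N(f)$. For $N\in\cN_n$ put
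\[
X=N-np,\qquad q_n=\frac{A(X,X)}n,\qquad M_n(N)=n!\prod_k\frac{p_k^{N_k}}{N_k!}.
\]
Then $Q_n=M_n/M_n(\cN_n)$ and $\Lambda_n=e^{-q_n/2}\prod_i(1+\gamma_i)^{-1/2}$. By the local limit theorem, $\sqrt n\,M_n(\cN_n)$ converges to some $c_*>0$. Our candidate for $P_n$ is the measure
\[
\widetilde P_n=c_*^{-1}\sqrt n\,\Lambda_nM_n=(1+o(1))\,\Lambda_nQ_n\qquad\text{on }\cN_n .
\]

\begin{lem}\label{lem:static}
Under $Q_n$, the joint law of any $\lceil n/2\rceil$ of the degrees has density at most $C$ with respect to independent samples from $p$. Moreover, $q_n$ converges in law to $q=\sum_iA_i\zeta_i^2$, where the $\zeta_i$ are independent standard normal variables.
\end{lem}

\begin{proof}
The first claim follows from the local limit theorem for the sum of the other degrees. Splitting the vertices into two halves, we deduce that $\E|X_k|\le C\sqrt{np_k}$.

Apply the multivariate local limit theorem to $(d_v,\one_{d_v=0},\dots,\one_{d_v=j})$. It shows that $(X_k/\sqrt n)_{k\le j}$ converges to the corresponding coordinates of white noise on $L^2(p)$ projected onto $\cH$. By Proposition~\ref{prop:K}(i) and $\sum_k\delta_k<\infty$, the terms of $q_n$ that involve a level above $j$ tend to zero in probability as $j\to\infty$, uniformly in $n$.
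\end{proof}

Call $N\in\cN_n$ \emph{typical} if
\[
|X_k|\le(\ln n)^6\sqrt{np_k}\qquad\text{for all }k\ge0 .
\]
We write $\eps_n$ for a quantity of the form $C\exp\{-c(\ln n)^{1-2\alpha}\}$. It absorbs any power of $\ln n$, and $\sum_n\eps_n/n<\infty$. The next three propositions are proved in Section~\ref{sec:chain}.

\begin{prop}\label{prop:inv}
Uniformly over typical $N\in\cN_n$,
\[
(\widetilde P_{n-1}\mathbf P)(N)=\big(1+O(\eps_n/n)\big)\,\widetilde P_n(N).
\]
\end{prop}

\begin{prop}\label{prop:typ}
The chain started from $Q_{n_0}$ is typical at all times $n\ge n_0$, with probability tending to one as $n_0\to\infty$. The chain started from a single vertex is almost surely typical at all large times, and $q_n$ is tight under $P_n$.
\end{prop}

\begin{prop}\label{prop:forget}
Fix $n_0$. The laws at time $n$ of the chains started from any two states of $\cN_{n_0}$ have total variation distance tending to zero.
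\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Lambda>0$ and $\E\Lambda=1$. Fix $\eps>0$. Choose $B$ so that $\E[\Lambda;|q|>B]<\eps$, and so that $|q_n|>B$ has probability less than $\eps$ under every $P_n$ and every $Q_n$. Let $\rho_n$ be the restriction of $\widetilde P_n$ to $\{|q_n|\le B\}$. By Lemma~\ref{lem:static}, its total mass converges to a number in $(1-\eps,1]$. Also, $\rho_n$ is at most a constant, depending on $B$, times $Q_n$.

Run the chain from $\rho_{n_0}$, with $n_0$ large and fixed. By Proposition~\ref{prop:typ}, the paths that are ever atypical have mass at most $\eps$. By Proposition~\ref{prop:inv} and induction, the other paths contribute at most $(1+\eps)\widetilde P_n$ at every time $n\ge n_0$. By Proposition~\ref{prop:forget}, $\rho_{n_0}\mathbf P^{n-n_0}$ is within $\eps+o(1)$ of $P_n$ in $\ell^1$. Therefore
\[
\sum_N\big(P_n(N)-(1+\eps)\widetilde P_n(N)\big)_+\le2\eps+o(1).
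\]
It follows that $\sum_N(P_n-\rho_n)_+\le4\eps+o(1)$. As $\rho_n$ has mass at most $1+o(1)$, we conclude that
\begin{equation}\label{L1}
\limsup_{n\to\infty}\ \E_{Q_n}\Big|\frac{dP_n}{dQ_n}-\Lambda_n\one_{|q_n|\le B}\Big|\le8\eps .
\end{equation}
Since $\eps$ is arbitrary, $dP_n/dQ_n-\Lambda_n\to0$ in $Q_n$-probability, and $dP_n/dQ_n$ converges in law to $\Lambda$. The limit is positive and has mean one, so Le Cam's first lemma \cite[Lemma 6.4]{V} gives mutual contiguity. This in turn gives the convergence in $P_n$-probability. Finally,
\[
\dTV(P_n,Q_n)=\E_{Q_n}\big(1-dP_n/dQ_n\big)_+\to\E(1-\Lambda)_+ .
\]
The limit lies in $(0,1)$ because $\Lambda$ is positive and not constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rrt}]
Use the eigenvalues found in Section~\ref{sec:rrt}. They are negative, so $\Lambda_n$ is bounded and the indicator can be removed from \eqref{L1}. The variable $\Lambda$ is the likelihood ratio of the two Gaussian measures in the statement. Their relative entropy is
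\[
\frac12\sum_{j\ge1}\big(-2^{-j}-\ln(1-2^{-j})\big)=0.1210\ldots<\frac18,
\]
and Pinsker's inequality gives the bound $1/4$.
\end{proof}

\section{Proofs for high-degree vertices}\label{sec:high}

\begin{proof}[Proof of Theorem~\ref{thm:high}(i)]
Let $H=(N_k)_{k\ge m}$, and first take $n$ independent samples from $p$. Comparing the binomial number of samples that are at least $m$ with a Poisson variable, we see that the law of $H$ is within $\sum_{k\ge m}p_k=o(1)$ of the Poisson product. With high probability, the number and the sum of these samples differ from their means by $o(\sqrt n)$.

Given such a value of $H$, the other samples are independent with law $p(\,\cdot\mid\cdot<m)$. These laws converge to $p$, together with all their moments, so the local limit theorems in Lemma~\ref{lem:static} apply uniformly. This has two consequences.

First, the conditional probability that the total sum is $n-1$ equals $(1+o(1))c_*/\sqrt n$. So the law of $H$ under $Q_n$ is also within $o(1)$ of the Poisson product. Second, under $Q_n$ and given $H$, the vector $(X_k/\sqrt n)_{k\le j}$ has the same Gaussian limit as it has unconditionally.

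By \eqref{L1} and the proof of Lemma~\ref{lem:static}, $dP_n/dQ_n$ can be approximated in $L^1(Q_n)$, to any fixed accuracy, by a bounded continuous function of such a vector. Hence $\E_{Q_n}[dP_n/dQ_n\mid H]\to1$ in $L^1(Q_n)$, which is the claim. For bounded $m$, both terms in \eqref{max} tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}(ii)]
Put $\psi_z(k)=\prod_{j<k}(1+z/f_j)$. Then $1/\psi_1(k)=\sum_{l\ge k}p_l$, and $\sum_kf_k^{-2}<\infty$ gives $\psi_1^2\le C\psi_2$. Fix a large $y$, and let $m$ be the least integer with $\psi_1(m)\ge yn$. If \eqref{max} held, we would have $\liminf_n\p(\Delta_n\ge m)\ge c/y$. We show that this probability is smaller.

Start the continuous-time process when the tree has $n_1$ vertices, where $n_1f_0\ge12$, and let $\cW=\lim_te^{-t}|Z_t|$. By \eqref{nerman}, the corresponding limit for a newborn vertex exceeds some $c_0>0$ with probability at least $1/2$. The initial vertices give birth at total rate at least $12$. They therefore have such a child by time $s$, except with probability $e^{-6s}$. Hence $\p(\cW\le w)\le Cw^6$ for all $w>0$.

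Along the birth chain of a single vertex, $e^{-2t}\psi_2$ is a non-negative local martingale. The expected number of births by time $s$ is $O(e^s)$. It follows that $\E Z_t(\psi_2)\le Ce^{2t}$. On $\{\cW>w\}$ and for large $n$, the tree reaches size $n$ before time $\ln(n/w)$. Markov's inequality gives
\[
\limsup_n\p(\Delta_n\ge m)\le Cw^6+\frac C{w^2y^2}.
\]
For $w=y^{-1/4}$ the right side is $O(y^{-3/2})$, which is less than $c/y$ when $y$ is large.
\end{proof}

\section{Analysis of the chain of profiles}\label{sec:chain}

In this section, $\lesssim$ denotes an inequality up to a fixed power of $\ln n$. For $N\in\cN_n$ put
\[
x_k=\frac{X_k}{np_k},\qquad b=\pi(x),\qquad \beta_k=\min\{1,(np_k)^{-1/2}\},
\]
so that $N(f)=n(1+b)$. Let $k_n$ be the largest $k$ with $4np_k\ge(\ln n)^{-12}$. A typical profile has no vertex of degree above $k_n$. It therefore satisfies
\begin{equation}\label{typ}
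|x_k|\lesssim\beta_k\ \text{ for all }k,\qquad |b|\lesssim n^{-1/2}.
\end{equation}
If $k\le c\ln n$ with $c$ small, then $np_k\ge\sqrt n$. Splitting the sum at this level and using \eqref{delta}, we get
\begin{equation}\label{small}
\sum_k(k+1)\delta_k\beta_k\le\eps_n .
\end{equation}

\subsection{Almost invariance}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
The possible predecessors of $N$ are the profiles $N-\xi_k$. Their total weights are
\[
W_k=n(1+b)-1-\nabla f(k),
\]
and $\nabla f$ is bounded. Using $\pi_k=f_kp_k$, a direct computation gives, for every $k\ge0$,
\[
\frac{M_{n-1}(N-\xi_k)\,\mathbf P(N-\xi_k,N)}{M_n(N)}=\pi_kw_k,\qquad w_k=(1+x_0)(1+x_{k+1})\frac n{W_k}.
\]
Here $w_k=0$ if the predecessor does not exist, and in particular if $k\ge k_n$.

Let $g=Ax$. The centred profile of $N-\xi_k$ is $X-\eta_k$, so
\[
y_k:=\frac{q_n(N)-q_{n-1}(N-\xi_k)}2=\frac n{n-1}\Big(\nabla g(k)-\frac{\ip xg}2-\frac{A(\eta_k,\eta_k)}{2n}\Big).
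\]
We must show that
\[
S:=\sqrt{1-1/n}\,\sum_k\pi_kw_ke^{y_k}=1+O(\eps_n/n).
\]

\emph{The error terms.} Put $s_k=a_k/\sqrt n$, which is at least $n^{-1/2}$. Proposition~\ref{prop:K}(i) and $\sum_k\delta_k<\infty$ give
\[
|\nabla g(k)|\lesssim s_k,\qquad |\ip xg|\lesssim1/n,\qquad |A(\eta_k,\eta_k)|/n\le Cs_k^2 .
\]
For $k<k_n$ we have $s_k\lesssim\delta_k\beta_k\le\eps_n$, and so
\[
e^{y_k}=1+\nabla g(k)+\tfrac12(\nabla g(k))^2-\tfrac12\ip xg-\tfrac1{2n}A(\eta_k,\eta_k)+R_k,\qquad |R_k|\lesssim s_k^2\beta_k .
\]
Since $w_k=0$ for $k\ge k_n$, we may use this expansion for all $k$, with $R_k=0$ when $k\ge k_n$. We also have
\[
\frac n{W_k}=1-b+b^2+\frac{1+\nabla f(k)}n+R_k',\qquad |R'_k|\lesssim n^{-3/2}.
\]

Multiply out, counting $x_0$, $b$, $x_{k+1}$ and $\nabla g(k)$ as terms of order one, and $1/n$, $\ip xg$ and $A(\eta_k,\eta_k)/n$ as terms of order two. By \eqref{typ} and $n^{-1/2}\le\beta_k$, every term of order at least three is $\lesssim s_k^2\beta_k$. By \eqref{small}, the total contribution of these terms is
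\[
\lesssim\sum_k\pi_ks_k^2\beta_k=\frac1n\sum_kf_k\delta_k^2\beta_k=O(\eps_n/n).
\]
Apart from the leading term $1$, three groups of terms remain.

\emph{The linear terms.} We have $p(x)=0$, so \eqref{shift} gives $\sum_k\pi_kx_{k+1}=b-x_0$. The linear terms sum to $x_0+(b-x_0)-b+\pi(\nabla g)=0$.

\emph{The constant terms.} By Proposition~\ref{prop:K}(iii), these sum to
\[
-\frac1{2n}+\frac{1+\pi(\nabla f)}n-\frac1{2n}\sum_k\pi_kA(\eta_k,\eta_k)=0 .
\]

\emph{The quadratic terms.} These sum to
\[
x_0(b-x_0)+\sum_k\pi_kx_{k+1}\nabla g(k)+\tfrac12\cE(g)-\tfrac12\ip xg .
\]
The first term is $\mu(x)\nu(x)$; rewrite it by \eqref{energy}, which applies because $x$ is bounded. In the second term, substitute $x_{k+1}=x_k+\nabla x(k)-x_0$ and use $\pi(\nabla g)=0$. With $h=x+g$, the sum becomes
\[
\pi(x\nabla h)+\tfrac12\cE(h)-\tfrac12\ip xh .
\]
By Proposition~\ref{prop:K}(ii), this would vanish if $x$ belonged to $\cH$. In fact $\ip x\iota=-1/n$, so $x$ differs from an element of $\cH$ by $O(1/n)$ times $\iota$. As $\nabla\iota=0$ and $A\iota=0$, the sum is $\lesssim n^{-3/2}$.
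\end{proof}

\subsection{Typical profiles}

\begin{proof}[Proof of Proposition~\ref{prop:typ}]
First start the continuous-time process from $n_0\ge1$ vertices whose degrees are independent with law $p$. Write $\bar n=n_0e^t$. By Lemma~\ref{lem:var}, $\E X_t(k)^2\le C\bar np_k$.

The process $X_t(k)$ has drift
\[
f_{k-1}X_t(k-1)-f_kX_t(k)+(\one_{k=0}-p_k)X_t(f),
\]
where the first term is absent for $k=0$. This drift has second moment at most $Cf_k^2\bar np_k$. The martingale part accumulates variance at the expected rate $\bar n\,\cE(\one_k)\le C\bar nf_kp_k$. Doob's inequality gives
\begin{equation}\label{sup}
\E\sup_{t\le s\le t+1}X_s(k)^2\le C(k+1)\bar np_k .
\end{equation}

We claim that, with probability $1-O(\ln^{-2}\bar n)$,
\begin{equation}\label{window}
\sup_{t\le s\le t+1}|X_s(k)|\le(\ln\bar n)^5\sqrt{\bar np_k}\qquad\text{for all }k .
\end{equation}
For $k\le k^*=\lceil\ln^2\bar n\rceil$, this follows from \eqref{sup} and a union bound. For larger $k$, note that $\sum_{l\ge k^*}p_l$ is smaller than any power of $1/\bar n$. By Markov's inequality, outside an event of negligible probability there is no vertex of degree above $k^*$ at time $t+1$, and $|Z_{t+1}|\le p_{k^*}^{-1/2}$. Then $|X_s(k)|=|Z_s|p_k\le\sqrt{p_k}$ for all $k>k^*$, and the claim follows. The failure probabilities are summable over integer times $t$, and their sum is $O(1/\ln n_0)$ when $n_0\ge2$.

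Now start from $Q_{n_0}$ and split the initial vertices into two halves. The process $X_t$ is the sum of the contributions of the two halves. By Lemma~\ref{lem:static}, the estimate above applies to each of them at the cost of a constant factor. With high probability at least $p_0n_0/2$ initial vertices have degree zero. By \eqref{nerman} and the law of large numbers for their families, with high probability $|Z_t|\ge cn_0e^t$ for all $t$. Together with \eqref{window}, this proves the first assertion.

The process started from a vertex of degree zero is the case $n_0=1$, conditioned on an event of probability $p_0$. The second assertion follows from \eqref{window}, the Borel--Cantelli lemma and \eqref{nerman}.

Finally, $|q_n|\le C(\sum_ka_k|X_k|)^2/n$. By \eqref{nerman}, the time at which the tree reaches size $n$ differs from $\ln n$ by a tight amount. So tightness of $q_n$ follows from \eqref{sup} and $\sum_k\sqrt{k+1}\,\delta_k<\infty$.
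\end{proof}

\subsection{Loss of memory}

We first bring two copies of the chain close together. We then remove the remaining difference by smoothing.

\begin{proof}[Proof of Proposition~\ref{prop:forget}]
Both initial states have positive probability under $P_{n_0}$. By Proposition~\ref{prop:typ}, both chains are almost surely typical at all large times. Fix $\eps>0$, and choose $n_1$ so that, with probability at least $1-\eps$, both are typical at all times $n\ge n_1$.

\emph{Step 1: a coupling.} Write $N,N'$ for the current states and $W,W'$ for their total weights. The level of the next move has law $c_k=f_kN_k/W$ in the first chain and $c_k'=f_kN_k'/W'$ in the second. Couple the two levels maximally. Put $r_k=\sum_{l>k}(N_l-N_l')$, so that $r_{-1}=0$. Then
\[
\sum_kr_k=0,\qquad N-N'=\sum_kr_k\xi_k,\qquad W-W'=\sum_kr_k(f_{k+1}-f_k).
\]
In one step, $r_k$ moves by $\operatorname{sgn}(c_k-c_k')$ with probability $|c_k-c'_k|$, and otherwise it stays fixed. Also,
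\[
W(c_k-c_k')=f_k(r_{k-1}-r_k)+c_k'(W'-W).
\]
Considering separately the cases $r_k>0$, $r_k<0$ and $r_k=0$, we see that the expected increment of $|r_k|$ is at most
\begin{equation}\label{drift}
\big(f_k|r_{k-1}|-f_k|r_k|+c_k'|W-W'|\big)/W .
\end{equation}

Let $D=\sum_k|r_k|$ and $U=\sum_k|r_k|\chi_k/f_k$. The positive and negative parts of $r$ each have sum $D/2$, so
\[
\sum_k|r_k|(f_{k+1}-f_k)+|W-W'|\le\kappa D .
\]
By \eqref{drift}, the expected increment of $D$ is at most $\kappa D/W$. Since $\chi_{k+1}-\chi_k=\chi_k/(2f_k)$, the expected increment of $U$ is at most
\[
\Big(\frac U2+\kappa D\,\frac{N'(\chi)}{W'}\Big)\Big/W .
\]

For typical states, \eqref{typ} gives $W,W'=n(1+O(n^{-1/3}))$ and $N'(\chi)\lesssim np(\chi)$, and $p(\chi)<\infty$. Let $E_n$ be the event that both chains are typical from time $n_1$ to time $n$. Iterating the two bounds and using $\kappa<1/2$, we get
\[
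\E[D;E_n]=O(n^\kappa),\qquad \E[U;E_n]=O(n^{1/2}),
\]
with constants depending on $n_1$.

Choose $c$ so small that $p_k^{-1/2}\le Cn^{(1/2-\kappa)/2}$ for $k\le c\ln n$. Use $D$ for these levels. For the others use $U$ and the identity $p_k^{-1/2}=\delta_k\chi_k$. This gives
\begin{equation}\label{close}
\E\Big[\sum_k\frac{|r_k|}{\sqrt{np_k}};E_n\Big]=O(\eps_n).
\end{equation}

\emph{Step 2: smoothing.} For a typical state, \eqref{typ} gives
\[
\sum_k\frac{(c_k-\pi_k)^2}{\pi_k}=\sum_k\pi_k\frac{(x_k-b)^2}{(1+b)^2}\lesssim\sum_kf_k\min\{p_k,1/n\}\lesssim\frac1n .
\]
The left side bounds the relative entropy of $(c_k)$ with respect to $\pi$. Let $\ell=\lfloor n/(\ln n)^B\rfloor$, where $B$ is a large constant. Apply the chain rule for relative entropy up to the first atypical state, and then Pinsker's inequality. Given the state at time $n$, the levels of the next $\ell$ moves are close in total variation to independent samples from $\pi$. The error is at most $o(1)$ plus the conditional probability of visiting an atypical state during these moves. Its expectation tends to zero, for each of the two chains.

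Up to this error, the states at time $n+\ell$ are distributed as
\[
N'+\sum_k(R_k+r_k)\xi_k\qquad\text{and}\qquad N'+\sum_kR_k\xi_k,
\]
where $R$ is multinomial with parameters $\ell$ and $\pi$. For $k\ge1$, condition on $R_0+R_k$ and on all the other coordinates. The usual bound for a unit shift of a binomial variable then gives $\dTV(R,R+e_k-e_0)\le C(\ell\pi_k)^{-1/2}$. Since $r=\sum_{k\ge1}r_k(e_k-e_0)$, we obtain
\[
\dTV(R,R+r)\lesssim\sum_k\frac{|r_k|}{\sqrt{np_k}} .
\]
By \eqref{close}, the distance between the two laws at time $n+\ell$ is at most $\eps+o(1)$. This distance is non-increasing in time and $\eps$ is arbitrary, so it tends to zero.
\end{proof}

\section{Conclusions and further research}\label{sec:end}

Under \eqref{H}, a statement about the degree sequence that holds with high probability can be proved in the static model and then transferred to the growing one. Limit laws can be transferred by reweighting with $\Lambda$. Several questions remain open.
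\begin{enumerate}
\item For $f(k)=(k+1)^\alpha$ with $1/2<\alpha<1$, Theorem~\ref{thm:high}(ii) shows that the high degrees are not asymptotically independent. It does not rule out contiguity. We expect that $\dTV(P_n,Q_n)\to1$ in this range. Neither of our results covers $\alpha=1/2$.
\item What is the rate of convergence in Theorem~\ref{thm:rrt}? Proposition~\ref{prop:inv} has a polynomial error when $f\equiv1$, but we have not quantified the other steps.
\item The bound on the increments of $f$ is used in Lemma~\ref{lem:mean} and in the coupling of Proposition~\ref{prop:forget}. Is it enough to assume that $1-m$ has no zero other than $1$ in the half-plane $\Re z\ge1/2$?
\item Does contiguity hold for attachment graphs in which each new vertex sends several edges?
\end{enumerate}

\section*{Appendix A: Proof of Proposition~\ref{prop:NA}}

Let $D_i$ be the degree of the $i$th vertex to arrive. The parents are chosen independently, so $(D_i)$ is a vector of occupancy numbers and is negatively associated \cite{DR}. We have $d_v=D_{\sigma(v)}$, where $\sigma$ is an independent uniform permutation. Let $F$ and $G$ be increasing functions of the degrees in disjoint vertex sets $S$ and $S'$. Then
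\[
\E[FG\mid\sigma]\le\bar F(\sigma|_S)\,\bar G(\sigma|_{S'}),
\]
where $\bar F$ and $\bar G$ are the conditional expectations of $F$ and $G$ given $\sigma$.

For $i<i'$, exchange $i$ and $i'$ in the parent choices of all vertices that arrive after $i'$. This preserves the law of the tree. The new value of $D_i$ is at least the old value of $D_{i'}$, and all degrees other than these two are unchanged. So $\bar F$ does not decrease when one of its arguments is lowered to an unused value.

If two injective tuples are ordered coordinatewise, the larger can be turned into the smaller by such moves, made in increasing order of the target values. Hence $\bar F$ is non-increasing, and so is $\bar G$. A uniform permutation is negatively associated \cite{JP}, so $\E[\bar F\bar G]\le\E F\,\E G$. This proves negative association.

Negative orthant dependence is an immediate consequence. Also, conditioning on $d_v\ge m$ makes the vector of the other indicators stochastically smaller. Strassen's theorem then provides the coupling required for negative relation. \qed

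\begin{thebibliography}{99}
\bibitem{AE} L. Addario-Berry and L. Eslava, High degrees in random recursive trees, \emph{Random Structures Algorithms} 52 (2018).
\bibitem{BB} S. Banerjee and S. Bhamidi, Persistence of hubs in growing random networks, \emph{Probab. Theory Related Fields} 180 (2021).
\bibitem{BLX} A. D. Barbour, M. J. Luczak and A. Xia, Multivariate approximation in total variation, I: Equilibrium distributions of Markov jump processes, \emph{Ann. Probab.} 46 (2018).
\bibitem{DM} S. Dereich and P. M\"orters, Random networks with sublinear preferential attachment: degree evolutions, \emph{Electron. J. Probab.} 14 (2009).
\bibitem{DL} L. Devroye and J. Lu, The strong convergence of maximal degrees in uniform random recursive trees and dags, \emph{Random Structures Algorithms} 7 (1995).
\bibitem{DR} D. Dubhashi and D. Ranjan, Balls and bins: a study in negative dependence, \emph{Random Structures Algorithms} 13 (1998).
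\bibitem{EL} R. Engel and B. Lodewijks, High-degree vertices in uniform recursive directed acyclic graphs with freezing, arXiv:2606.09386.
\bibitem{E} L. Eslava, A non-increasing tree growth process for recursive trees and applications, arXiv:1701.01656.
\bibitem{ELO} L. Eslava, B. Lodewijks and M. Ortgiese, Fine asymptotics for the maximum degree in weighted recursive trees with bounded random weights, \emph{Stochastic Process. Appl.} 158 (2023).
\bibitem{GS} W. Goh and E. Schmutz, Limit distribution for the maximum degree of a random recursive tree, \emph{J. Comput. Appl. Math.} 142 (2002).
\bibitem{HN} Y. Han and J. Niles-Weed, Approximate independence of permutation mixtures, preprint, 2024.
\bibitem{I} T. Iyer, Persistent hubs in CMJ branching processes with independent increments and preferential attachment trees, arXiv:2410.24170.
\bibitem{J95} S. Janson, Random regular graphs: asymptotic distributions and contiguity, \emph{Combin. Probab. Comput.} 4 (1995).
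\bibitem{J05} S. Janson, Asymptotic degree distribution in random recursive trees, \emph{Random Structures Algorithms} 26 (2005).
\bibitem{JSurvey} S. Janson, Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation, \emph{Probab. Surv.} 9 (2012).
\bibitem{JM} M. Jara and O. Menezes, Non-equilibrium fluctuations of interacting particle systems, preprint, 2018.
\bibitem{JP} K. Joag-Dev and F. Proschan, Negative association of random variables with applications, \emph{Ann. Statist.} 11 (1983).
\bibitem{MW} B. D. McKay and N. C. Wormald, The degree sequence of a random graph. I. The models, \emph{Random Structures Algorithms} 11 (1997).
\bibitem{NR} H. S. Na and A. Rapoport, Distribution of nodes of a tree by degree, \emph{Math. Biosci.} 6 (1970).
\bibitem{N} O. Nerman, On the convergence of supercritical general (C-M-J) branching processes, \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981).
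\bibitem{RTV} A. Rudas, B. T\'oth and B. Valk\'o, Random trees and general branching processes, \emph{Random Structures Algorithms} 31 (2007).
\bibitem{V} A. W. van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press, 1998.
\bibitem{Y} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg--Landau models, \emph{Lett. Math. Phys.} 22 (1991).
\end{thebibliography}

\end{document}
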